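\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\B{{\mathbf B}}
\newcommand\bi{{\mathbf i}}
\newcommand\bj{{\mathbf j}}
\newcommand\bk{{\mathbf k}}
\newcommand\av{\alpha^\vee}
\newcommand\pa{{\mathrm{pa}}}
\newcommand\g{{\mathfrak g}}
\newcommand\n{{\mathfrak n}}
\newcommand\Sym{{\mathfrak S}}
\newcommand\hR{{\widehat R}}
\newcommand\ts{{\tilde s}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand\qbinom[2]{\genfrac[]{0pt}{}{#1}{#2}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
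\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Positivity of quantum $\tau$-functions\\
and quiver Hecke algebras on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuroki proved that the $\tau$-functions of the quantum birational Weyl group
action of any symmetrizable type are polynomials.
We show that in the $q$-difference case they are also positive.
Up to a monomial, a $\tau$-function of degree $N$ is the graded character of
an $N!$-dimensional module over a quiver Hecke algebra.
In symmetric type, its coefficients in the dual canonical basis are therefore
Laurent polynomials in $q$ and the parameter variables with non-negative
integer coefficients, and every basis element of the right weight occurs.
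We also remove the hypothesis of symmetrizability from the regularity theorems
of Kuroki for $U(\g)$ and of Noumi and Yamada.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In \cite{Ku2}, Kuroki constructed quantum analogues of the $\tau$-functions of
Noumi and Yamada \cite{NY} and showed that they are polynomials.
His theorem leaves the nature of their coefficients open.
In this paper we prove that the coefficients of the $q$-difference
$\tau$-functions, taken in a suitable basis, are non-negative integers.
We do so by constructing modules in which they are multiplicities.

Fix a generalized Cartan matrix (GCM) $[a_{ij}]_{i,j\in I}$, with Weyl group
$W$, simple roots $\alpha_i$, simple coroots $\av_i$,
and set of dominant integral weights $P_+$.

\subsection{Regularity}

Noumi and Yamada let $W$ act birationally on dependent variables $f_i$,
parameter variables $\av_i$, and monomials $\tau^\mu$.
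The $f_i$ satisfy the Serre relations for a Poisson bracket,
and in affine types the action includes B\"acklund transformations of
Painlev\'e equations. For $\mu\in P_+$ and $\nu=w(\mu)$, the $\tau$-function is
\[
 \tau_{(\nu)}=w(\tau^\mu)=T_\nu\,\tau^\nu .
\]
The factor $T_\nu$ is a rational function by construction.
Theorem 1.3 of \cite{NY} says that it is a polynomial
if the GCM is symmetrizable. This property is called regularity.
In type $A$ it also follows from Yamada's determinant formulas \cite{Ya}.
After stating the theorem, Noumi and Yamada propose the study of the
combinatorial properties of these polynomials.

In Kuroki's quantization \cite{Ku1}, \cite{Ku2}, the $f_i$ generate
$U(\n_-)$ (the Kac-Moody case) or $U_q(\n_-)$ (the $q$-difference case),
and $s_i$ acts through conjugation by the fractional power $f_i^{\av_i}$.
The main theorem of \cite{Ku2} (Sections 2.5 and 2.6) states that,
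for a symmetrizable GCM,
\begin{equation}\label{eq:Kuroki}
 T_\nu\in U(\n_-)[\av_i\mid i\in I]
 \quad\text{and}\quad
 T_\nu\in U_q(\n_-)[q^{\pm\av_i}\mid i\in I],
\end{equation}
respectively. The second algebra is defined over $\C(q)$.
The proof uses translation functors and the Etingof-Kazhdan equivalence.
Moriyama and Yamada \cite{MY} later constructed quantum polynomials
attached to the $\tau$-variables of a different action,
mainly of type $E_8^{(1)}$.
We know of no earlier strengthening of \eqref{eq:Kuroki} in general type.

\subsection{Positivity}

No positivity is visible when $T_\nu$ is written in the generators.
In type $A_2$, for $\nu=s_1s_2(\Lambda_2)$, one has
\[
 T_\nu=[1-\av_1]_q\,f_2f_1+[\av_1]_q\,f_1f_2,
 \qquad [a]_q=\frac{q^a-q^{-a}}{q-q^{-1}} .
\]
But the same element can be written as
\[
 T_\nu=q^{1-\av_1}\,\frac{f_1f_2-qf_2f_1}{1-q^2}
      +q^{\av_1}\,\frac{f_2f_1-qf_1f_2}{1-q^2},
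\]
and the two fractions are the dual canonical basis elements of this weight.

Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:basis})
extends this to all $\tau$-functions of every symmetrizable GCM.
Put $\gamma=\mu-\nu$ and let $N$ be the height of $\gamma$.
We prove that $T_\nu$ is a monomial times the graded character of
an $N!$-dimensional module over the quiver Hecke algebra $R(\gamma)$.
The parameter variables record an additional grading of the module.
It follows that
\begin{equation}\label{eq:intro}
 T_\nu=\sum_{b\in\B_\gamma}p_{\nu,b}\,b,
 \qquad
 0\ne p_{\nu,b}\in\Z_{\geq0}[\,q^{\pm1},\,q^{\pm\av_i}\mid i\in I\,],
\end{equation}
where $\B_\gamma$ is the basis given by the simple $R(\gamma)$-modules.
For a symmetric GCM this is the dual canonical basis.
In the other types it spans the same $\Z[q^{\pm1}]$-lattice as the dual
canonical basis but may differ from it, and we assert positivity only for
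$\B_\gamma$.
In every symmetrizable type, $T_\nu$ becomes a polynomial with non-negative
integer coefficients under Feigin's substitutions of sums of $q$-commuting
variables for the $f_i$ (Corollary \ref{cor:words}).

The proof does not use \eqref{eq:Kuroki}.
We first add a vertex $0$ to the Dynkin diagram and lift $T_\nu$ to a singular
vector $Y_\nu$ of weight $\alpha_0+\gamma$ (Section \ref{sec:sing}).
This step already gives regularity. In the Kac-Moody case and in the classical
case it does so for an arbitrary GCM (Section \ref{sec:reg}).
We then regard $Y_\nu$ as a function on words.
Being singular means that the function is invariant, up to explicit monomials,
under cyclic rotation of the words, and this determines $Y_\nu$ up to a scalar
(Section \ref{sec:cyclic}).
The character of a graded module over the quiver Hecke algebra on a cylinder
has the same invariance.
In Section \ref{sec:KLR} we construct a non-zero such module $S$ and bound its
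dimension by means of a polynomial identity. The argument then runs as follows:
\begin{align*}
 &\text{there is a graded module $S$ on the cylinder with $0<\dim S\leq(N+1)!$}\\
 &\implies\text{its character is a scalar multiple of $Y_\nu$}\\
 &\implies\text{the scalar is a sum of $\dim S/(N+1)!$ monomials}\\
 &\implies\text{the scalar is a monomial, and $T_\nu$ is positive.}
\end{align*}

Several of the tools come from earlier work.
The element $Y_\nu$ is a Shapovalov element for the enlarged diagram, and its
inductive construction is the classical one \cite{Sh}, \cite{MFF};
see \cite{Mud}, \cite{Mus} for recent work on the coefficients of such elements.
Encoding a highest weight by an extra vertex is a standard device,
found for instance in \cite{CB} and in the thickening construction of \cite{FH}.
Functions on words are the quantum shuffles of Green and Rosso (see \cite{Le}),
and the formula for $e_i$ in terms of two skew derivations is in \cite{Ka}.
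Cylindrical quiver Hecke algebras were introduced by Webster \cite{We}
to describe tilting bundles on resolutions of the Coulomb branches
of \cite{BFN}.
Our guide was to think of $S$ as the fiber of such a bundle at a torus fixed
point; for the fixed points attached to weights in $W\mu$, see \cite{DKL}.
No geometry of Coulomb branches is used in the proofs.

\subsection{Conventions}

The set $I$ is finite and the simple roots are linearly independent.
Nothing is lost by this, since the recursion \eqref{eq:rec} for a given $T_\nu$
involves finitely many indices and sees $\mu$ only through the integers
$\langle\av_i,\mu\rangle$.

In the $q$-difference case the GCM is symmetrized by positive integers $d_i$.
We put $\F=\C(q)$, $q_i=q^{d_i}$, $(\alpha_i,\alpha_j)=d_ia_{ij}$,
and $[a]_i=[a]_{q_i}$.
In the Kac-Moody case the GCM is arbitrary. There we put $\F=\C$, $d_i=1$,
$[a]_i=a$, and read every power of $q$ as $1$.
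Section \ref{sec:tau} treats both cases, and the later sections treat the
$q$-difference case only. We write $\N=\Z_{\geq0}$.

\section{Quantum $\tau$-functions and singular vectors}\label{sec:tau}

In this section we recall Kuroki's definition and attach a singular vector to
each quantum $\tau$-function.

\subsection{Dependent variables and parameter variables}

Let $P$ be the weight lattice, which contains the fundamental weights
$\Lambda_i$. Let $Q=\bigoplus_i\Z\alpha_i$ and $Q_+=\bigoplus_i\N\alpha_i$.
For $\xi\in P$ we write $\xi_i=\langle\av_i,\xi\rangle$.

Let $U$ be the $\F$-algebra with generators $f_i$ ($i\in I$) and relations
\[
 \sum_{k=0}^{1-a_{ij}}(-1)^k\qbinom{1-a_{ij}}{k}_i f_i^{1-a_{ij}-k}f_jf_i^k=0
 \qquad(i\ne j).
\]
Thus $U$ is $U(\n_-)$ or $U_q(\n_-)$. It is a domain, and it is graded as
$U=\bigoplus_{\beta\in Q_+}U_\beta$ with $f_i\in U_{\alpha_i}$.
We write $|x|=\beta$ for $x\in U_\beta$ and call $\beta$ the weight of $x$.

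Let $\F^\pa$ be $\C[\av_i\mid i\in I]$ in the Kac-Moody case and
$\F[q^{\pm\av_i}\mid i\in I]$ in the $q$-difference case.
A {\em monomial} is an element $q^{m}\prod_iq^{m_i\av_i}$ of $\F^\pa$ with
$m,m_i\in\Z$. By our convention, the only monomial in the Kac-Moody case is $1$.
For an $\F$-vector space $X$ put $X^\pa=X\otimes_\F\F^\pa$.
Substituting $\xi_i$ for $\av_i$, we regard $x\in X^\pa$ as a function
$\xi\mapsto x(\xi)$ from $P$ to $X$.
A non-zero Laurent polynomial cannot vanish on a product of infinite sets.
Hence, for any $i\in I$ and $m\in\Z$,
\begin{equation}\label{eq:dense}
 \text{an element of $X^\pa$ which vanishes whenever $\xi_i>m$ is zero.}
\end{equation}

The powers of $f_i$ form an Ore set. For $a\in\Z$ and $j\ne i$,
the Serre relations give
\[
 f_i^af_jf_i^{-a}=\sum_{k=0}^{-a_{ij}}
 q_i^{(k+a_{ij})(a-k)}\qbinom{a}{k}_i(\ad f_i)^k(f_j)\,f_i^{-k},
\]
where $(\ad f_i)^k(f_j)\in U$ is an iterated ($q$-)commutator
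\cite[Section 1.8]{Ku2}.
Therefore, for each $x\in U^\pa$, there are $y\in U^\pa$ and $k\in\N$ such that
\begin{equation}\label{eq:conj}
 f_i^{\xi_i}\,x(\xi)\,f_i^{-\xi_i}=y(\xi)\,f_i^{-k}\qquad(\xi\in P).
\end{equation}

\subsection{The recursion for quantum $\tau$-functions}

Consider the algebra of functions from $P$ to $U[f_i^{-1}\mid i\in I]$.
It contains $f_i^{\av_i}:\xi\mapsto f_i^{\xi_i}$.
Adjoin the shift operators $\tau^\lambda$ ($\lambda\in P$), for which
$(\tau^\lambda x\tau^{-\lambda})(\xi)=x(\xi+\lambda)$.
Define $\ts_i$ by $(\ts_ix)(\xi)=x(s_i\xi)$ and
$\ts_i(\tau^\lambda)=\tau^{s_i\lambda}$.
The automorphisms $\Ad(f_i^{\av_i})\ts_i$ define an action of $W$
\cite[Section 1.7]{Ku2}.
Each relation to be checked involves at most two indices, and a GCM of rank two
is symmetrizable. So in the Kac-Moody case the action exists for every GCM.

From now on we fix $\mu\in P_+$. For $\nu=w(\mu)$, define $T_\nu$ by
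$w(\tau^\mu)=T_\nu\tau^\nu$.
Since $\tau^{s_i\nu}f_i^{-\av_i}=f_i^{\nu_i-\av_i}\tau^{s_i\nu}$, we have
\begin{equation}\label{eq:rec}
 T_\mu=1,\qquad
 T_{s_i\nu}(\xi)=f_i^{\xi_i}\,T_\nu(s_i\xi)\,f_i^{\nu_i-\xi_i}.
\end{equation}
In particular, if $w=s_{i_l}\cdots s_{i_1}$ is reduced, then
\begin{equation}\label{eq:zero}
 T_\nu(0)=f_{i_1}^{m_1}\cdots f_{i_l}^{m_l},
 \qquad m_k=\langle\av_{i_k},s_{i_{k-1}}\cdots s_{i_1}\mu\rangle\geq0 .
\end{equation}
In \cite{Ku2}, the algebra $U$ may be replaced by a quotient domain in which all
$f_i$ are non-zero. The resulting $\tau$-functions are the images of ours.

\subsection{Singular vectors for the enlarged GCM}\label{sec:sing}

Put $I'=I\sqcup\{0\}$ and extend the GCM by
\[
 a_{00}=2,\qquad a_{i0}=-\mu_i,\qquad a_{0i}=-d_i\mu_i,\qquad d_0=1 .
\]
In the $q$-difference case it is still symmetrized by the $d_i$.
Let $U'$ be the corresponding algebra, with the new generator $f_0$ of weight
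$\alpha_0$, and put $\langle\av_i,\alpha_0\rangle=-\mu_i$.
We have $U'_\beta=U_\beta$ for $\beta\in Q_+$,
and \eqref{eq:conj} holds for $U'$ as well.

For $j\in I'$ let $\partial_j$ be the skew derivation of $U'$ with
\[
 \partial_j(f_k)=\delta_{jk},\qquad
 \partial_j(xy)=\partial_j(x)\,y+q^{-(\alpha_j,|x|)}x\,\partial_j(y).
\]
It is Kashiwara's operator $e'_j$ in the $q$-difference case and an ordinary
derivation in the Kac-Moody case.

For $\kappa\in P$, let $M(\kappa)$ be the space $U'$ with the operators $e_j$
($j\in I$) given by
\begin{equation}\label{eq:e}
 e_j(1)=0,\qquad
 e_j(f_kx)=f_ke_j(x)+\delta_{jk}\,[\kappa_j-1-\langle\av_j,|x|\rangle]_j\,x
 \quad(k\in I').
\end{equation}
This is a Verma module for the enlarged algebra, whose highest weight takes the
value $\kappa_j-1$ on $\av_j$; we disregard the action of $e_0$.
An element is called {\em singular} if it is killed by $e_j$ for all $j\in I$.

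\begin{lemma}\label{lem:sl2}
Let $y\in M(\kappa)$ be homogeneous and singular, and let $i\in I$.
Assume that $a=\kappa_i$ and $b=\kappa_i-\langle\av_i,|y|\rangle$ are positive.
Then $f_i^by=y'f_i^a$ for a singular element $y'$ of $M(s_i\kappa)$.
\end{lemma}

\begin{proof}
We have $e_jf_i^ky=0$ for $j\ne i$, and
\begin{equation}\label{eq:sl2}
 e_if_i^ky=[k]_i[b-k]_i\,f_i^{k-1}y .
\end{equation}
So $f_i^by$ is singular, and for the same reason $f_i^a$ is singular.
Hence $x\mapsto xf_i^a$ is an injection $M(s_i\kappa)\to M(\kappa)$
commuting with the $e_j$. In particular $U'f_i^a$ is stable under $e_i$.
By \eqref{eq:conj}, we have $f_i^ky\in U'f_i^a$ for large $k$.
If this holds for some $k>b$, then it holds for $k-1$ by \eqref{eq:sl2}.
Thus it holds for $k=b$.
\end{proof}

\begin{prop}\label{prop:Y}
For every $\nu\in W\mu$ there is $Y_\nu\in(U'_{\alpha_0+\mu-\nu})^\pa$ such that
\begin{enumerate}
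\item[\rm(a)] $Y_\nu(\xi)$ is singular in $M(-\xi-\nu)$ for all $\xi\in P$;
\item[\rm(b)] $\partial_0Y_\nu=uT_\nu$ for some monomial $u$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $Y_\mu=f_0$. Assuming that $Y_\nu$ has been constructed, we show that
\[
 Z(\xi)=f_i^{\xi_i}\,Y_\nu(s_i\xi)\,f_i^{\nu_i-\xi_i}
\]
can be taken as $Y_{s_i\nu}$.
Let $H$ be the set of $\xi\in P$ with $\xi_i>\max(0,\nu_i)$.
For $\xi\in H$, apply Lemma \ref{lem:sl2} to $Y_\nu(s_i\xi)$ and
$\kappa=-s_i\xi-\nu$.
Since $\langle\av_i,\alpha_0+\mu-\nu\rangle=-\nu_i$, we have $a=\xi_i-\nu_i$ and
$b=\xi_i$. So $Z(\xi)$ belongs to $U'$ and is singular in $M(-\xi-s_i\nu)$.

By \eqref{eq:conj} we can write $Z=yf_i^{-k}$ with $y\in U'^{\,\pa}$ and
$k\in\N$. The image of $y$ in $(U'/U'f_i^k)^\pa$ vanishes on $H$,
so it is zero by \eqref{eq:dense}. Hence $Z\in U'^{\,\pa}$.
The function $\xi\mapsto e_jZ(\xi)$, computed in $M(-\xi-s_i\nu)$,
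belongs to $U'^{\,\pa}$ by \eqref{eq:e} and vanishes on $H$. This proves (a).

For $\xi\in H$, apply $\partial_0$ to the identity
$Z(\xi)f_i^{\xi_i-\nu_i}=f_i^{\xi_i}Y_\nu(s_i\xi)$.
By \eqref{eq:rec} we get
\[
 \partial_0Z(\xi)=q_i^{\mu_i\xi_i}\,u(s_i\xi)\,T_{s_i\nu}(\xi).
\]
We have $T_\nu=u^{-1}\partial_0Y_\nu\in U^\pa$, so both sides belong to
$U[f_i^{-1}]^\pa$ by \eqref{eq:conj}.
They agree everywhere by \eqref{eq:dense}, which proves (b).
\end{proof}

\subsection{Regularity without symmetrizability}\label{sec:reg}

Part (b) of Proposition \ref{prop:Y} shows that $T_\nu\in(U_{\mu-\nu})^\pa$.
This recovers \eqref{eq:Kuroki} and extends it as follows.

\begin{theorem}\label{thm:reg}
For an arbitrary GCM, the quantum $\tau$-functions of the Kac-Moody case and the
classical $\tau$-functions of Noumi and Yamada are regular.
\end{theorem}

\begin{proof}
Only the classical statement remains.
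Every nilpotent Poisson algebra in the sense of \cite{NY} is a quotient of the
symmetric algebra $S(\n_-)$, where $\n_-$ is defined by the Serre relations.
So it suffices to treat $S(\n_-)$.
Filter $U^\pa$ by giving degree $1$ to $\n_-$ and to the $\av_i$.
The associated graded algebra is the domain $S(\n_-)[\av_i\mid i\in I]$.
The recursion \eqref{eq:rec} reads
\[
 T_{s_i\nu}=\sum_{k\geq0}\binom{\av_i}{k}(\ad f_i)^k(\ts_iT_\nu)\,f_i^{\nu_i-k}.
\]
Multiply it on the right by a large power of $f_i$.
Since $\ad f_i$ preserves the filtration and induces $\{f_i,\cdot\,\}$,
we see inductively that the degree of $T_\nu$ is at most the height of $\mu-\nu$,
and that the symbols $\overline T_\nu$ in this degree satisfy
\[
 \overline T_{s_i\nu}
 =f_i^{\nu_i}\exp\bigl(\av_if_i^{-1}\{f_i,\cdot\,\}\bigr)(\ts_i\overline T_\nu).
\]
This is the recursion for the $\tau$-cocycle in \cite[Section 1]{NY}.
So the classical $\tau$-functions are $\overline T_\nu\tau^\nu$,
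and the $\overline T_\nu$ are polynomials.
\end{proof}

\section{Functions on words}\label{sec:words}

For the rest of the paper we are in the $q$-difference case.
We fix $\nu\in W\mu$ and put
\[
 \gamma=\mu-\nu=\sum_{i\in I}v_i\alpha_i,\qquad
 \gamma'=\alpha_0+\gamma,\qquad
 N=\sum_{i\in I}v_i,\qquad
 \gamma!=\prod_{i\in I}v_i!\,.
\]
We also put
\[
 z_i=q_i^{-2\av_i-\nu_i},\qquad
 z^\eta=\prod_iz_i^{m_i}\quad\text{for }\eta=\sum_im_i\alpha_i\in Q .
\]
Let $\N^\pa\subset\F^\pa$ be the set of finite sums of monomials.
For $h\in\N^\pa$ let $\#h$ be the number of monomials in $h$, counted with
multiplicity. It is the value of $h(0)$ at $q=1$.
Linear maps over $\F$ are always extended linearly over $\F^\pa$.

\subsection{Word coefficients}

The following applies equally to $U$ and to $U'$.
Let $I^\beta$ be the set of words $\bj=j_1\cdots j_r$ with
$\alpha_{j_1}+\dots+\alpha_{j_r}=\beta$.
Kashiwara's form is the non-degenerate symmetric bilinear form on $U$ with
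$(1,1)=1$ and
\[
 (f_jy,x)=(y,\partial_jx),\qquad (yf_j,x)=(y,\partial_j^*x).
\]
Here $\partial_j^*(f_k)=\delta_{jk}$ and
$\partial_j^*(xy)=x\,\partial_j^*(y)+q^{-(\alpha_j,|y|)}\partial_j^*(x)\,y$;
see \cite{Ka} and \cite[Sections 1.2 and 33.1]{Lu}.
The {\em coefficient of the word $\bj$} in $x\in U$ is
\[
 c_\bj(x)=(f_{j_1}\cdots f_{j_r},\,x).
\]
These coefficients determine $x$. They satisfy
$c_\bk(\partial_jx)=c_{j\bk}(x)$ and $c_\bk(\partial_j^*x)=c_{\bk j}(x)$.
The Leibniz rule gives
\begin{equation}\label{eq:shuffle}
 c_\bj(xf_i)=\sum_{p\,:\,j_p=i}
 q^{-(\alpha_i,\,\alpha_{j_{p+1}}+\dots+\alpha_{j_r})}\,
 c_{j_1\cdots j_{p-1}j_{p+1}\cdots j_r}(x).
\end{equation}
Hence, for $\bj,\bk\in I^\gamma$, the coefficient
$c_\bj(f_{k_1}\cdots f_{k_N})$ is a Laurent polynomial in $q$, and
\begin{equation}\label{eq:count}
 c_\bj(f_{k_1}\cdots f_{k_N})\big|_{q=1}=\gamma!\,.
\end{equation}

\subsection{Feigin homomorphisms}

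For a word $\bj=j_1\cdots j_r$, take variables $t_1,\dots,t_r$ with
$t_lt_k=q^{-(\alpha_{j_k},\alpha_{j_l})}t_kt_l$ for $k<l$. Define
\begin{equation}\label{eq:Feigin}
 \Phi_\bj(x)=\sum_{a_1,\dots,a_r\geq0}
 \Biggl(\prod_{k=1}^r\frac{q_{j_k}^{a_k(a_k-1)/2}}{[a_k]_{j_k}!}\Biggr)\,
 c_{j_1^{a_1}\cdots j_r^{a_r}}(x)\;t_1^{a_1}\cdots t_r^{a_r}
 \qquad(x\in U).
\end{equation}
Apply \eqref{eq:shuffle} to the word $j_1^{a_1}\cdots j_r^{a_r}$.
If $j_k=i$, the positions in the $k$-th block together contribute the factor
$q_i^{1-a_k}[a_k]_i\,q^{-(\alpha_i,\sum_{l>k}a_l\alpha_{j_l})}$.
This shows that $\Phi_\bj(xf_i)=\Phi_\bj(x)\sum_{j_k=i}t_k$.
So $\Phi_\bj$ is an algebra homomorphism with
\[
 \Phi_\bj(f_i)=\sum_{k\,:\,j_k=i}t_k .
\]
It is known as Feigin's map; see for example \cite{Re}.

\begin{lemma}\label{lem:monomial}
Suppose that $\bj$ contains each element of $I$ exactly once, and put
$t^\gamma=t_1^{v_{j_1}}\cdots t_r^{v_{j_r}}$.
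Then $\Phi_\bj(T_\nu)$ is a monomial times $t^\gamma$.
\end{lemma}

\begin{proof}
Each $f_i$ is mapped to a single variable $t_k$, and
$t_k^{\xi_i}t^\gamma t_k^{\nu_i-\xi_i}=q^{m\xi_i+m'}t^{\gamma+\nu_i\alpha_i}$
with integers $m,m'$ independent of $\xi$.
By \eqref{eq:rec}, the assertion for $\nu$ implies the assertion for $s_i\nu$.
\end{proof}

\subsection{Cyclic elements}\label{sec:cyclic}

\begin{definition}
An element $Y\in(U'_{\gamma'})^\pa$ is {\em cyclic} if
$\partial_jY=z_j\partial_j^*Y$ for all $j\in I$. Equivalently,
\[
 c_{j\bk}(Y)=z_j\,c_{\bk j}(Y)
\]
for all $j\in I$ and all words $\bk$ in the alphabet $I'$.
\end{definition}

\begin{prop}\label{prop:unique}
The element $Y_\nu$ is cyclic. Every cyclic element is a multiple of $Y_\nu$ by
an element of the field of fractions of $\F^\pa$.
\end{prop}

\begin{proof}
Let $x=f_{k_1}\cdots f_{k_{N+1}}$ have weight $\gamma'$.
By \eqref{eq:e}, the element $e_jx$ of $M(\kappa)$ is obtained by deleting a
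factor $f_{k_p}$ with $k_p=j$ in all possible ways, with the coefficient
$[\kappa_j-1-\sum_{l>p}a_{jk_l}]_j$.
In $\partial_j^*x$ and in $\partial_jx$, the same term has the coefficients
$q_j^{-\sum_{l>p}a_{jk_l}}$ and $q_j^{-\sum_{l<p}a_{jk_l}}$, respectively.
Since $\sum_{l\ne p}a_{jk_l}=-\nu_j-2$, we obtain on $U'_{\gamma'}$
\[
 (q_j-q_j^{-1})\,e_j
 =q_j^{\kappa_j-1}\partial_j^*-q_j^{-\kappa_j-\nu_j-1}\partial_j .
\]
Taking $\kappa=-\xi-\nu$ and using Proposition \ref{prop:Y}(a),
we see that $Y_\nu$ is cyclic.

Let $L$ be the space of $x\in U'_{\gamma'}$ with $\partial_jx=0$ for all
$j\in I$. It is dual to the component of weight $\gamma'$ in
$U'/\sum_{j\in I}f_jU'$.
This component is spanned by $f_0U_\gamma$, and the Serre relations give
$f_0f_j^{\mu_j+1}\in f_jU'$.
So it is a quotient of $(U/\sum_jf_j^{\mu_j+1}U)_\gamma$.
Reversing the order of products identifies the latter with the $\nu$-weight space
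of the integrable module $U/\sum_jUf_j^{\mu_j+1}$ of highest weight $\mu$.
As $\nu\in W\mu$, we conclude that $\dim L\leq1$.
Choose a linear form $\ell$ on $U'_{\gamma'}$ which is injective on $L$.

Grade $\F^\pa$ by $\deg\F=0$ and $\deg q^{-\av_i}=1$.
Every $z_j$ has positive degree.
So the lowest homogeneous component of a non-zero cyclic element $Y$ lies in
$L^\pa$, and therefore $\ell(Y)\ne0$.
In particular $\ell(Y_\nu)\ne0$, because $Y_\nu\ne0$ by
Proposition \ref{prop:Y}(b).
For any cyclic $Y$, the element $\ell(Y_\nu)Y-\ell(Y)Y_\nu$ is cyclic and is
killed by $\ell$. Hence it is zero.
\end{proof}

\section{Quiver Hecke algebras on the cylinder}\label{sec:KLR}

In this section we construct a small module whose character is cyclic.
We assume that $N\geq1$ and put $n=N+1$.

\subsection{Quiver Hecke algebras}

Fix a total order on $I'$. For $i<j$ define
\[
 Q_{ij}(u,v)=Q_{ji}(v,u)=
 \bigl(u^{-a_{ij}/h_{ij}}-v^{-a_{ji}/h_{ij}}\bigr)^{h_{ij}},
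 \qquad h_{ij}=\gcd(a_{ij},a_{ji}),
\]
where the right side means $1$ if $a_{ij}=0$. Put $Q_{ii}=0$.

Let $\beta$ have height $r$, and let $\sigma_k=(k,k+1)\in\Sym_r$.
The quiver Hecke algebra $R(\beta)$ of Khovanov-Lauda \cite{KL1}, \cite{KL2} and
Rouquier \cite{Ro1} is the $\C$-algebra generated by orthogonal idempotents
$e(\bi)$ with sum $1$, indexed by the words $\bi$ of weight $\beta$,
and by $x_1,\dots,x_r$, $\psi_1,\dots,\psi_{r-1}$.
The $x_k$ commute with each other and with the $e(\bi)$.
The remaining relations are
\begin{align*}
 &\psi_ke(\bi)=e(\sigma_k\bi)\psi_k,\qquad
  \psi_k\psi_l=\psi_l\psi_k\quad(|k-l|>1),\\
 &\psi_k^2e(\bi)=Q_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi),\\
 &(\psi_kx_l-x_{\sigma_k(l)}\psi_k)e(\bi)
  =\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\bi),\\
 &(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\bi)\\
 &\qquad=\delta_{i_k,i_{k+2}}
 \frac{Q_{i_ki_{k+1}}(x_k,x_{k+1})-Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}
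 \,e(\bi).
\end{align*}
The algebra is $\Z$-graded by $\deg e(\bi)=0$, $\deg x_ke(\bi)=2d_{i_k}$, and
$\deg\psi_ke(\bi)=-(\alpha_{i_k},\alpha_{i_{k+1}})$.
For a graded space $V=\bigoplus_dV_d$ put $\dim_qV=\sum_dq^d\dim V_d$.

Let $U_\Z\subset U$ be the $\Z[q^{\pm1}]$-algebra generated by the divided powers
$f_i^a/[a]_i!$, and let $U_\Z^\vee$ be the dual lattice for Kashiwara's form.
We use the following known results, which hold for $I'$ as well as for $I$.
A summary of (H1) and (H2) in our normalization is in \cite[Section 1]{KKKO}.

\begin{enumerate}
\item[(H1)] (\cite{KL1}, \cite{KL2}, \cite{Ro1})
A finite-dimensional graded $R(\beta)$-module $V$ has a character
$\ch V\in U_\beta$, determined by $c_\bi(\ch V)=\dim_qe(\bi)V$.
The map $\ch$ is an isomorphism from the Grothendieck ring of these modules,
with the induction product $\circ$, onto $U_\Z^\vee$.
Each graded simple module has a unique self-dual shift.
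The characters of the self-dual simple $R(\beta)$-modules form a basis
$\B_\beta$ of $U_\beta$.

\item[(H2)] (\cite{VV}, \cite{Ro2})
If the GCM is symmetric and all $d_i=1$, then $\B_\beta$ is the dual canonical
basis (upper global basis) of $U_\beta$.

\item[(H3)] (\cite[Section 2.5]{KL1}, \cite{KL2})
For $V$ as in (H1), the polynomial $\dim_qe(j_1^{a_1}\cdots j_l^{a_l})V$ is
$[a_1]_{j_1}!\cdots[a_l]_{j_l}!$ times an element of $\N[q^{\pm1}]$.

\item[(H4)] (\cite{KK})
The quotient $R^\mu(\beta)$ of $R(\beta)$ by the relations
$x_1^{\mu_{i_1}}e(\bi)=0$ is finite-dimensional.
It is non-zero if $\mu-\beta$ is a weight of the integrable simple module of
highest weight $\mu$. In particular $R^\mu(\gamma)\ne0$.
\end{enumerate}

We write $R'=R(\gamma')$. Its words have length $n$ and contain the letter $0$
exactly once.

\subsection{The cylindrical algebra}

\begin{definition}
Let $\hR$ be the algebra generated by $R'$ and an element $\pi$,
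subject to $\pi^n=1$ and
\begin{align*}
 &\pi\,e(i_1\cdots i_n)=e(i_ni_1\cdots i_{n-1})\,\pi,\\
 &\pi x_k=x_{k+1}\pi\quad(1\leq k\leq n-1),\qquad
  \pi\psi_k=\psi_{k+1}\pi\quad(1\leq k\leq n-2).
\end{align*}
\end{definition}

This is a version of the algebras of \cite{We}: the diagrams are drawn on a
cylinder, and $\pi$ takes the last strand around the back.
Put $\psi_n=\pi\psi_{n-1}\pi^{-1}$ and read indices modulo $n$.
Then $\pi x_k=x_{k+1}\pi$ and $\pi\psi_k=\psi_{k+1}\pi$ for all $k$.

Put $\bar\alpha_i=\alpha_i$ for $i\in I$ and $\bar\alpha_0=-\gamma$.
We grade $\hR$ by $Q\times\Z$.
An element of degree $d$ in $R'$ gets degree $(0,d)$,
and $\pi e(\bi)$ gets degree $(\bar\alpha_{i_n},0)$.
The relations are homogeneous; for $\pi^n=1$ this is because
$\bar\alpha_{i_1}+\dots+\bar\alpha_{i_n}=0$.
We call the $Q$-component the {\em winding degree}.

Consider the group of bijections $g:\Z\to\Z$ with $g(k+n)=g(k)+n$.
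It contains the shift $\pi:k\mapsto k+1$, the periodic transpositions
$\sigma_1,\dots,\sigma_n$, and
$\Sym_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$.
Let $G$ be its quotient by the central subgroup $\langle\pi^n\rangle$. Then
\[
 G=\langle\pi\rangle\ltimes\langle\sigma_1,\dots,\sigma_n\rangle
  =\Gamma\rtimes\Sym_n,\qquad \Gamma=\Z^n/\Z(1,\dots,1),
\]
and $\langle\sigma_1,\dots,\sigma_n\rangle$ is the Coxeter group of type
$A^{(1)}_{n-1}$. We give $\pi$ length zero.
Let $G^{\min}$ consist of the classes of those $g$ with $g(1)<\dots<g(n)$.
Each element of $G$ is uniquely a product $gy$ with $g\in G^{\min}$ and
$y\in\Sym_n$, and the lengths add \cite[Sections 2.4 and 8.3]{BB}.

For each $g\in G$ choose a reduced expression
$g=\pi^a\sigma_{k_1}\cdots\sigma_{k_l}$, compatibly with this factorization,
and put $\psi_g=\pi^a\psi_{k_1}\cdots\psi_{k_l}$.
The winding degree of $\psi_ge(\bi)$ is
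\begin{equation}\label{eq:wind}
 \sum_{k=1}^nm_k(g)\,\bar\alpha_{i_k},\qquad
 m_k(g)=\lfloor(g(k)-1)/n\rfloor .
\end{equation}
Indeed, this is true for $\pi^{\pm1},\sigma_1,\dots,\sigma_{n-1}$, and
$m_k(g'g)=m_k(g)+m_{k'}(g')$ where $k'=g(k)-nm_k(g)$.

Let $\mathcal K$ be the commutative algebra
$\bigoplus_\bi\C(x_1,\dots,x_n)e(\bi)$.
The group $G$ acts on it through $\Sym_n$, permuting the variables and the
positions of the letters.

\begin{lemma}\label{lem:basis}
The algebra $\hR$ is a free right $R'$-module with basis
$\{\psi_g\}_{g\in G^{\min}}$, and it embeds in the skew group algebra
$\mathcal K\rtimes G$.
\end{lemma}

\begin{proof}
We follow the proof of the planar basis theorem in \cite{KL1}, \cite{Ro1}.
Filter $\hR$ by the number of factors taken from $\psi_1,\dots,\psi_n$.
Conjugation by a power of $\pi$ moves any one $\psi_k$ into $R'$,
and if $n\geq3$ it moves any two of them into $R'$ simultaneously.
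So, modulo lower terms, the $x_l$ pass through the $\psi_k$, the squares
$\psi_k^2$ vanish, and the $\psi_k$ satisfy the braid and commutation relations
of type $A^{(1)}_{n-1}$. (For $n=2$ there are no such relations.)
These relations connect any two reduced expressions of an element,
and they turn any non-reduced expression into one with two equal adjacent
letters \cite[Theorem 3.3.1]{BB}. Hence the elements
\begin{equation}\label{eq:basis}
 \psi_g\,x_1^{b_1}\cdots x_n^{b_n}e(\bi)\qquad(g\in G,\ b_k\in\N)
\end{equation}
span $\hR$. In the same way, those with $g\in\Sym_n$ span $R'$.

Define $\hR\to\mathcal K\rtimes G$ by sending $e(\bi)$, $x_k$, $\pi$ to the
elements of the same names, and
\[
 \psi_ke(\bi)\mapsto
 \begin{cases}
  (x_k-x_{k+1})^{-1}(\sigma_k-1)\,e(\bi)&(i_k=i_{k+1}),\\
  \sigma_k\,Q_{i_ki_{k+1}}(x_k,x_{k+1})\,e(\bi)&(i_k<i_{k+1}),\\
  \sigma_k\,e(\bi)&(i_k>i_{k+1}).
 \end{cases}
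\]
These are the usual formulas of the polynomial representation \cite{KL1},
\cite{Ro1}, and they satisfy the relations of $R'$.
The relations involving $\pi$ are evident.
The image of $\psi_ge(\bi)$ is $g\varphi e(\bi)$, with $\varphi$ a non-zero
rational function, plus terms in $g'\mathcal K$ with $g'$ shorter than $g$.
So the images of the elements \eqref{eq:basis} are linearly independent.
Both assertions follow.
\end{proof}

\subsection{A bound for simple modules}

\begin{lemma}\label{lem:bound}
Every simple $\hR$-module has dimension at most $n!$.
\end{lemma}

\begin{proof}
The lattice $\Gamma$ acts trivially on $\mathcal K$.
So $\mathcal K\rtimes G$ is a free right module of rank $n!$ over the commutative
algebra $\mathcal K[\Gamma]$.
By Lemma \ref{lem:basis}, left multiplication embeds $\hR$ in the algebra of
matrices of size $n!$ over $\mathcal K[\Gamma]$.
By the Amitsur-Levitzki theorem, $\hR$ satisfies the standard polynomial identity
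of degree $2\cdot n!$.

Let $S$ be a simple module. Since $\hR$ has countable dimension over $\C$,
Dixmier's lemma gives $\End_\hR(S)=\C$.
Let $X\subset S$ be a subspace of finite dimension $r$.
By the density theorem, the subalgebra $\{a\in\hR\mid aX\subset X\}$ maps onto
$\End_\C(X)$. This matrix algebra satisfies no polynomial identity of degree less
than $2r$. Hence $r\leq n!$.
(For the ring theory used here, see \cite[Chapters 9 and 13]{MR}.)
\end{proof}

\subsection{Construction of a graded simple module}

A simple module need not admit a winding grading.
We obtain one that does by inducing from the cyclotomic quotient.

\begin{prop}\label{prop:S}
There is a non-zero $(Q\times\Z)$-graded $\hR$-module $S$ with $\dim S\leq n!$.
\end{prop}

\begin{proof}
Let $V=R^\mu(\gamma)$. By (H4) it is a non-zero finite-dimensional graded
$R(\gamma)$-module. We make it a graded $R'$-module.
The elements $e(0\bi)$, $x_{k+1}$, $\psi_{k+1}$ ($k\geq1$) act as
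$e(\bi)$, $x_k$, $\psi_k\in R(\gamma)$.
The elements $x_1$, $\psi_1$, and the idempotents of words not beginning with $0$
act as zero.
Only the relations involving $\psi_1$ need to be checked, on words $0\bi$.
Since $0$ does not occur in $\bi$, their right sides vanish,
except for that of $\psi_1^2e(0\bi)$.
This one acts as $Q_{0i_1}(0,x_1)e(\bi)=\pm x_1^{\mu_{i_1}}e(\bi)\in R(\gamma)$,
which is zero on $V$.

Place $V$ in winding degree zero. By Lemma \ref{lem:basis},
\[
 \Delta=\hR\otimes_{R'}V=\bigoplus_{g\in G^{\min}}\psi_g\otimes V
\]
is a non-zero graded module.
Represent $g\in G^{\min}$ by the bijection with $1\leq g(1)\leq n$. Then
\[
 0=m_1(g)\leq m_2(g)\leq\dots\leq m_n(g).
\]
If $e(\bi)V\ne0$, then $i_1=0$.
By \eqref{eq:wind}, the winding degree of $\psi_g\otimes e(\bi)V$ is
$\sum_{k\geq2}m_k(g)\alpha_{i_k}$, which has height $\sum_km_k(g)$.
Only finitely many $g$ give a height below a given bound.
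So the part of $\Delta$ whose winding degree has height below a given bound is
finite-dimensional.

As $\Delta$ is finitely generated, it has a maximal proper graded submodule.
Let $S$ be the quotient. Every non-zero homogeneous element generates $S$.
Choose a total order on the group $Q\times\Z$ which first compares the heights of
the $Q$-components. By the previous paragraph, there is a least degree $\delta_0$
occurring in $S$.

Let $0\ne y\in S$, and let $y_\delta$ be its non-zero homogeneous component of
largest degree $\delta$.
Since $y_\delta$ generates $S$, there is $a\in\hR$ of degree $\delta_0-\delta$
with $ay_\delta\ne0$.
This $a$ kills the other components of $y$, by the minimality of $\delta_0$.
So $ay$ is non-zero and homogeneous, and $y$ generates $S$.
Thus $S$ is simple as an ungraded module, and Lemma \ref{lem:bound} applies.
\end{proof}

\section{Positivity of quantum $\tau$-functions}

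\subsection{Quantum $\tau$-functions as characters}

We can now prove the main theorem. Recall that $\gamma=\mu-\nu$ has height $N$
and that $z_i=q_i^{-2\av_i-\nu_i}$.

\begin{theorem}\label{thm:main}
Consider the $q$-difference case for any symmetrizable GCM,
and let $\mu\in P_+$ and $\nu\in W\mu$.
There are graded $R(\gamma)$-modules $E_\eta$ $(\eta\in Q)$ and a monomial $u$
such that
\[
 \tau_{(\nu)}=u\,\Bigl(\sum_{\eta\in Q}z^\eta\ch E_\eta\Bigr)\tau^\nu,
 \qquad
 \sum_{\eta\in Q}\dim E_\eta=N!\,.
\]
\end{theorem}

\begin{proof}
The case $N=0$ is trivial. Otherwise take $S$ as in Proposition \ref{prop:S}.
Its component $S_\eta$ of winding degree $\eta$ is a graded $R'$-module. Put
\[
 C=\sum_\eta z^\eta\ch S_\eta\in(U'_{\gamma'})^\pa .
\]
For $j\in I$, the element $\pi$ maps $e(\bk j)S_\eta$ isomorphically onto
$e(j\bk)S_{\eta+\alpha_j}$ and preserves the $\Z$-degree.
Hence $c_{j\bk}(C)=z_jc_{\bk j}(C)$, that is, $C$ is cyclic.

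Let $\varepsilon_k$ be the sum of the $e(\bi)$ with $i_k=0$.
Put $E_\eta=\varepsilon_1S_\eta$ and $E=\bigoplus_\eta E_\eta$.
These are $R(\gamma)$-modules through the last $N$ strands.
The orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_n$ have sum $1$ and
are permuted cyclically by $\pi$. So $\dim S=n\dim E$, and
\begin{equation}\label{eq:dimE}
 0<\dim E\leq N!\,.
\end{equation}
Comparing word coefficients, we have $\partial_0C=\sum_\eta z^\eta\ch E_\eta$.
By Propositions \ref{prop:unique} and \ref{prop:Y}(b),
\begin{equation}\label{eq:h}
 \sum_\eta z^\eta\ch E_\eta=h\,T_\nu
\end{equation}
for some $h$ in the field of fractions of $\F^\pa$.

Apply the homomorphism of Lemma \ref{lem:monomial} to \eqref{eq:h}.
By \eqref{eq:Feigin} and (H3), the left side is mapped into $\N^\pa\,t^\gamma$.
The right side is mapped to a monomial times $h\,t^\gamma$. Hence $h\in\N^\pa$.

Now take the coefficient of a word $\bj\in I^\gamma$ in \eqref{eq:h},
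evaluate at $\xi=0$, and then put $q=1$.
By \eqref{eq:zero} and \eqref{eq:count},
\begin{equation}\label{eq:worddim}
 \dim e(\bj)E=\#h\cdot\gamma!\,.
\end{equation}
There are $N!/\gamma!$ such words, so $\dim E=\#h\cdot N!$.
By \eqref{eq:dimE} we must have $\#h=1$.
Thus $h$ is a monomial and $\dim E=N!$. Take $u=h^{-1}$.
\end{proof}

\subsection{Positivity of the coefficients}

\begin{cor}\label{cor:basis}
Write $T_\nu=\sum_{b\in\B_\gamma}p_{\nu,b}\,b$.
Then every $p_{\nu,b}$ is a non-zero element of
$\N[q^{\pm1},q^{\pm\av_i}\mid i\in I]$.
In particular, for a symmetric GCM with all $d_i=1$, this holds for the
coefficients of $T_\nu$ in the dual canonical basis of $U_\gamma$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the element $u^{-1}p_{\nu,b}$ is the generating
function of the graded multiplicities, in the $E_\eta$, of the simple module
$L_b$ with character $b$.
So $p_{\nu,b}\in\N^\pa$, and $\#p_{\nu,b}$ is the ungraded multiplicity of $L_b$
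in $E$.

By (H1), the graded multiplicity of $L_b$ in a module $V$ is the pairing of
$\ch V$ with a fixed element of $U_\Z$.
Putting $q=1$, we see that the ungraded multiplicity depends only on the numbers
$\dim e(\bj)V$.
Choose $\bk$ with $e(\bk)L_b\ne0$. A vector of top degree in this space is killed
by all $x_l$.
So $L_b$ is, up to a shift, a quotient of $V=L(k_1)\circ\dots\circ L(k_N)$,
where $L(k)$ is the one-dimensional module with character $f_k$.
By \eqref{eq:count} and \eqref{eq:worddim},
we have $\dim e(\bj)V=\gamma!=\dim e(\bj)E$ for all $\bj$.
Hence $L_b$ occurs in $E$. The last assertion follows from (H2).
\end{proof}

The next statement does not refer to a choice of basis.

\begin{cor}\label{cor:words}
The following hold for every symmetrizable GCM.
\begin{enumerate}
\item[\rm(a)] For each $\bj\in I^\gamma$, the coefficient $c_\bj(T_\nu)$ is a sum
of exactly $\prod_iv_i!$ monomials, counted with multiplicity.
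\item[\rm(b)] For each word $\bj=j_1\cdots j_r$ in $I$, the element
$\Phi_\bj(T_\nu)$ is a linear combination of the products
$t_1^{a_1}\cdots t_r^{a_r}$ $(a_k\geq0)$ with coefficients in
$\N[q^{\pm1},q^{\pm\av_i}\mid i\in I]$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with \eqref{eq:worddim} for (a),
and with \eqref{eq:Feigin} and (H3) for (b).
\end{proof}

\begin{example}
Let $i\ne j$, $m=-a_{ij}$, and $\nu=s_is_j(\Lambda_j)$,
so that $T_\nu=f_i^{\av_i}f_jf_i^{m-\av_i}$.
The basis $\B_\gamma$ consists of $b_0,\dots,b_m$, where the only word occurring
in $b_k$ is $i^kji^{m-k}$, with coefficient $[k]_i!\,[m-k]_i!$.
We have $\partial_jT_\nu=q_i^{m\av_i}f_i^m$.
Since $f_0$ commutes with $f_i$, the cyclicity of $Y_\nu$ gives
$c_{i\bk}(T_\nu)=z_ic_{\bk i}(T_\nu)$ with $z_i=q_i^{m-2\av_i}$. Therefore
\[
 T_\nu=q_i^{m\av_i-m(m-1)/2}\sum_{k=0}^m\qbinom{m}{k}_i z_i^k\,b_k .
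\]
Each summand accounts for dimension $m!$, and the total is $(m+1)!=N!$.
\qed
\end{example}

\begin{example}
In type $A_3$ take $\nu=s_2s_3s_1s_2(\Lambda_2)$ and $\bj=1232$.
Then $\Phi_\bj$ maps $f_1,f_2,f_3$ to $t_1$, $t_2+t_4$, $t_3$.
The last step of \eqref{eq:rec} involves division by a power of $t_2+t_4$.
The elements $y_a=q^at_2+q^{-a}t_4$ satisfy
$y_at_1=qt_1y_a$, $t_3y_a=y_{a+1}t_3$, and $y_0y_a=y_{a-1}y_1$.
Using these relations one finds
\[
 \Phi_\bj(T_\nu)=q^{1-\av_1}\,t_1\,(q^{\av_3}t_2+q^{-\av_3}t_4)\,
 (qt_2+q^{-1}t_4)\,t_3 .
\]
The coefficient of $t_1t_2t_3t_4$ is a sum of $2=\gamma!$ monomials,
in agreement with Corollary \ref{cor:words}.
\qed
\end{example}

\begin{remark}
Corollary \ref{cor:basis} places $T_\nu$ in $U_\Z^\vee[q^{\pm\av_i}\mid i\in I]$.
In this integral form $q$ can be specialized to any unit of any commutative ring,
for instance to a root of unity, while the $q^{\av_i}$ remain independent
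variables.
\qed
\end{remark}

\begin{remark}
For $\lambda\in P_+$ let $F_{w,\lambda}$ be the product of powers of the $f_i$
which gives the singular vector of weight $w(\lambda+\rho)-\rho$ in the Verma
module of highest weight $\lambda$, where $\rho=\sum_i\Lambda_i$.
The key step in \cite{Ku2} is that $F_{w,\lambda+\mu}\in UF_{w,\lambda}$.
Induction on the length of $w$ in \eqref{eq:rec} gives
\[
 F_{w,\lambda+\mu}=T_{w(\mu)}\bigl(-w(\lambda+\mu+\rho)\bigr)\,F_{w,\lambda}.
\]
By Theorem \ref{thm:main}, the quotient is therefore the character of one and the
same $N!$-dimensional module for all $\lambda$.
Only the grading depends on $\lambda$.
\qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti,
{\em Combinatorics of Coxeter groups}, Grad.\ Texts in Math.\ 231, Springer, 2005.

\bibitem{BFN} A.~Braverman, M.~Finkelberg, and H.~Nakajima,
Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the
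affine Grassmannian, arXiv:1604.03625.

\bibitem{CB} W.~Crawley-Boevey,
Geometry of the moment map for representations of quivers,
Compositio Math.\ 126 (2001), 257--293.

\bibitem{DKL} H.~Dinkins, V.~Krylov, and R.~Lance,
Slant sums of quiver gauge theories, arXiv:2510.02496.

\bibitem{FH} J.~Fang and X.~He,
Thickening realization and positivity properties of canonical bases,
arXiv:2609.06676.

\bibitem{KK} S.-J.~Kang and M.~Kashiwara,
Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras,
Invent.\ Math.\ 190 (2012), 699--742.

\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim, and S.-j.~Oh,
Monoidal categorification of cluster algebras, arXiv:1412.8106.

\bibitem{Ka} M.~Kashiwara,
On crystal bases of the $q$-analogue of universal enveloping algebras,
Duke Math.\ J.\ 63 (1991), 465--516.

\bibitem{KL1} M.~Khovanov and A.~D.~Lauda,
A diagrammatic approach to categorification of quantum groups I,
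Represent.\ Theory 13 (2009), 309--347.

\bibitem{KL2} M.~Khovanov and A.~D.~Lauda,
A diagrammatic approach to categorification of quantum groups II,
Trans.\ Amer.\ Math.\ Soc.\ 363 (2011), 2685--2700.

\bibitem{Ku1} G.~Kuroki,
Quantum groups and quantization of Weyl group symmetries of Painlev\'e systems,
arXiv:0808.2604.

\bibitem{Ku2} G.~Kuroki,
Regularity of quantum $\tau$-functions generated by quantum birational Weyl group
actions, arXiv:1206.3419.

\bibitem{Le} B.~Leclerc,
Dual canonical bases, quantum shuffles and $q$-characters,
Math.\ Z.\ 246 (2004), 691--732.

\bibitem{Lu} G.~Lusztig,
{\em Introduction to quantum groups}, Progr.\ Math.\ 110, Birkh\"auser, 1993.

\bibitem{MFF} F.~G.~Malikov, B.~L.~Feigin, and D.~B.~Fuchs,
Singular vectors in Verma modules over Kac-Moody algebras,
Funct.\ Anal.\ Appl.\ 20 (1986), 103--113.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson,
{\em Noncommutative Noetherian rings}, Grad.\ Stud.\ Math.\ 30,
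Amer.\ Math.\ Soc., 2001.

\bibitem{MY} S.~Moriyama and Y.~Yamada,
Quantum representation of affine Weyl groups and associated quantum curves,
arXiv:2104.06661.

\bibitem{Mud} A.~Mudrov,
Shapovalov elements of classical and quantum groups, arXiv:2301.02624.

\bibitem{Mus} I.~M.~Musson,
Geometry and coefficients of \v{S}apovalov elements for KM Lie superalgebras,
arXiv:2607.29155.

\bibitem{NY} M.~Noumi and Y.~Yamada,
Birational Weyl group action arising from a nilpotent Poisson algebra,
in {\em Physics and Combinatorics 1999}, World Scientific, 2001;
arXiv:math/0012028.

\bibitem{Re} M.~Reineke,
Feigin's map and monomial bases for quantized enveloping algebras,
Math.\ Z.\ 237 (2001), 639--667.

\bibitem{Ro1} R.~Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.

\bibitem{Ro2} R.~Rouquier,
Quiver Hecke algebras and 2-Lie algebras, Algebra Colloq.\ 19 (2012), 359--410.

\bibitem{Sh} N.~N.~Shapovalov,
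On a bilinear form on the universal enveloping algebra of a complex semisimple
Lie algebra, Funct.\ Anal.\ Appl.\ 6 (1972), 307--312.

\bibitem{VV} M.~Varagnolo and E.~Vasserot,
Canonical bases and KLR-algebras, J.\ Reine Angew.\ Math.\ 659 (2011), 67--100.

\bibitem{We} B.~Webster,
Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot
homology, arXiv:2211.02099.

\bibitem{Ya} Y.~Yamada,
Determinant formulas for the $\tau$-functions of the Painlev\'e equations of type
$A$, arXiv:math/9808002.

\end{thebibliography}
\end{document}
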